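\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Exam}[Thm]{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Is}{\mathcal{I}^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sh}[1]{\phi^{\mathrm{#1}}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{Uniform bounds in abstract polymer systems\\ without partition schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temmel's returning condition guarantees uniform bounds on the reduced correlations and the free energy of an infinite abstract polymer system. It was proved by cluster expansion, tree-operators and a purpose-built partition scheme. We prove it in full generality by a half-page induction, directly at complex fugacity. The same induction covers the reduced condition and the condition of Fern\'andez and Procacci. Temmel's mixing condition, which combines these, is false as printed. We give a counterexample on $\mathbb{Z}$ and prove the condition after a correction at the interface between its two types of polymers.
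\end{abstract}

\noindent Keywords: abstract polymer system, hardcore gas, zero-free multidisc, Kirkwood--Salsburg equation

\tableofcontents

\section{Introduction}

The partition functions of a polymer system have no zeros near zero fugacity, and their ratios are bounded there independently of the volume. Following Temmel~\cite{T}, we call a local criterion for this a \emph{sufficient condition for uniform boundedness}, or SCUB.

The classical SCUBs are due to Gruber \& Kunz~\cite{GK}, Koteck\'y \& Preiss~\cite{KP} and Dobrushin~\cite{D}. Dobrushin's has been refined in two directions. Fern\'andez \& Procacci~\cite{FP} exploit the incompatibilities among the neighbours of a polymer. The reduced SCUB, which goes back to Shearer~\cite{Sh} and Scott \& Sokal~\cite{SS}, disregards one of these neighbours. Temmel's \emph{returning SCUB}~\cite{T} does both. His \emph{mixing SCUB} lets each polymer choose between the returning SCUB and that of Fern\'andez \& Procacci.

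The SCUB of Fern\'andez \& Procacci now has inductive proofs by Harvey \& Vondr\'ak~\cite{HV1,HV2} and Fialho~\cite{F}, and a Kirkwood--Salsburg proof by Jansen \& Kolesnikov~\cite{JK}. For the returning SCUB we know only of the original proof~\cite[sections 4--6]{T}. It applies Penrose's identity to the cluster expansion, constructs a new partition scheme, verifies the scheme on eleven types of edges and sums the remaining trees with an operator indexed by pairs of polymers.

This paper replaces all of these steps by one induction on the volume. We compare the effect of deleting a set of boundary polymers with the partition function of that set at a positive fugacity, and show that the worst set is the empty one. No outside result is used.

We obtain the returning and reduced SCUBs at full strength, for inhomogeneous fugacities and locally infinite systems. The mixing SCUB cannot be proved as printed, because example~\ref{ex} refutes it. We prove a corrected version, which differs only where the two choices meet and still contains both of them as special cases. All references to~\cite{T} are to its extended arXiv version.

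The rest of this section fixes notation. Section~\ref{sec_scub} states the SCUBs and the counterexample, and discusses the origin of the ideas. Section~\ref{sec_ind} contains the induction and its consequences. Section~\ref{sec_proof} reads off the individual SCUBs.

\subsection{Setup and notation}

Let $\PP$ be a finite or countable set of at least two \emph{polymers}, and let $\approx$ be a reflexive and symmetric \emph{incompatibility} relation. As in~\cite{T}, the graph $(\PP,\approx)$ is connected and may have infinite degrees. Put $\I(\gamma):=\{\xi:\xi\approx\gamma\}$ and $\Is(\gamma):=\I(\gamma)\sm\{\gamma\}$. A set is \emph{compatible} if no two distinct elements of it are incompatible. A \emph{volume} $\Lambda$ is a finite subset of $\PP$. Its \emph{partition function} at fugacity $\vec z\in\mathbb{C}^\PP$ is
\[
 \Xi_\Lambda(\vec z):=\sum_{S\subseteq\Lambda\text{ compatible}}\ \prod_{\gamma\in S}z_\gamma\,,
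\]
so that $\Xi_\emptyset=1$. Operations on vectors and inequalities between them, strict or not, are meant in every coordinate.

Throughout, $\vec\rho,\vec\mu\in[0,\infty[^\PP$, and we abbreviate
\[
 Z(A):=\Xi_A(\vec\mu)\,.
\]
For infinite $A$, this is the sum over the finite compatible subsets of $A$ and lies in $[1,\infty]$.

\subsection{Key quantities and identities}

We want to bound the \emph{free energy} $-|\Lambda|^{-1}\log\Xi_\Lambda$, the \emph{one polymer partition ratios} and the \emph{reduced correlations}. For $\gamma,\xi_1,\dots,\xi_m\in\Lambda$, the latter two are
\[
 \varphi^\gamma_\Lambda:=\frac{\Xi_\Lambda}{\Xi_{\Lambda\sm\{\gamma\}}}
 \qquad\text{and}\qquad
 \Phi_\Lambda^{\xi_1,\dots,\xi_m}:=\frac{\Xi_{\Lambda\sm(\I(\xi_1)\cup\dots\cup\I(\xi_m))}}{\Xi_\Lambda}\,.
\]
On a zero-free multidisc around $\vec0$, the logarithm is the continuous branch vanishing at $\vec0$.

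We need two facts. Sorting the compatible sets by whether they contain $\gamma\in\Lambda$ gives the \emph{fundamental identity}
\begin{equation}\label{fi}
 \Xi_\Lambda(\vec z)=\Xi_{\Lambda\sm\{\gamma\}}(\vec z)+z_\gamma\,\Xi_{\Lambda\sm\I(\gamma)}(\vec z)\,.
\end{equation}
Since $\vec\mu\ge\vec0$ and subsets of compatible sets are compatible, $Z$ is increasing and \emph{submultiplicative}: for disjoint $A$ and $B$,
\begin{equation}\label{sub}
 Z(A)\le Z(A\cup B)\le Z(A)\,Z(B)\,.
\end{equation}

\section{Sufficient conditions for uniform boundedness}\label{sec_scub}

\emph{Uniform boundedness} at $\vec\rho$, in the sense of~\cite{T}, means that the one polymer partition ratios are well-defined at $-\vec\rho$ and that
\begin{equation}\label{ub}
 \forall\,\gamma\in\PP:\quad
 \varphi^\gamma_\Lambda(-\vec\rho)\text{ decreases to a positive limit as }\Lambda\nearrow\PP\,.
\end{equation}
A \emph{shape} $\phi=(\phi_\gamma)_{\gamma\in\PP}$ \emph{gives a SCUB} if \eqref{ub} holds whenever there is a $\vec\mu$ with $\phi(\vec\mu)$ finite and
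\begin{equation}\label{cond}
 \vec\rho\,\phi(\vec\mu)<\vec\mu\,.
\end{equation}
We suppress the argument $\vec\mu$ from now on.

\subsection{The known SCUBs}

The shape of Fern\'andez \& Procacci, the reduced shape and the returning shape are
\begin{align*}
 \sh{FP}_\gamma&:=Z(\I(\gamma))\,,\\
 \sh{red}_\gamma&:=(1+\mu_\gamma)\sup_{\eps\in\Is(\gamma)}\ \prod_{\xi\in\Is(\gamma)\sm\{\eps\}}(1+\mu_\xi)\,,\\
 \sh{ret}_\gamma&:=(1+\mu_\gamma)\sup_{\eps\in\Is(\gamma)}Z(\Is(\gamma)\sm\{\eps\})\,.
\end{align*}

\begin{Thm}[Temmel {\cite[section 2.3]{T}}]\label{thm_ret}
If $\PP$ is infinite, then $\sh{ret}$ and $\sh{red}$ give SCUBs.
\end{Thm}

\begin{Rem}
That $\PP$ is infinite is tacit in~\cite{T}, whose proofs use that every non-empty volume has a neighbour outside itself. It cannot be dropped. On two incompatible polymers, $\vec\mu\equiv3$ and $\vec\rho\equiv2/3$ satisfy \eqref{cond} for both shapes, but $\Xi_\PP(-\vec\rho)=-1/3$.
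\end{Rem}

Given a partition $\PP=G\uplus R$ into \emph{greedy} and \emph{returning} polymers, the mixing shape is
\[
 \sh{mix}_\gamma:=\begin{cases}\sh{FP}_\gamma&\text{if }\gamma\in G\,,\\ \sh{ret}_\gamma&\text{if }\gamma\in R\,.\end{cases}
\]
According to~\cite[section 2.3]{T}, it gives a SCUB for every such partition. This fails even on infinite systems.

\begin{Exam}\label{ex}
Let $\PP=\mathbb{Z}$, with $i\approx j$ iff $|i-j|\le1$. Choose
\[
\begin{array}{l|cccc}
 \gamma&\text{type}&\mu_\gamma&\rho_\gamma&\sh{mix}_\gamma\\\hline
 \text{even}&\text{greedy}&40&9/10&40+(1+1)^2=44\\
 \text{odd}&\text{returning}&1&1/90&(1+1)(1+40)=82
\end{array}
\]
Then \eqref{cond} holds, because $39.6<40$ and $82/90<1$. However,
\[
 \Xi_{\{0,1,2\}}(\vec z)=(1+z_0)(1+z_2)+z_1\,.
\]
Hence $\varphi^1_{\{0,1,2\}}(-\vec\rho)=-1/9$, and \eqref{ub} fails. Moreover, $\Xi_{\{0,1,2\}}$ vanishes at $(-9/10,-1/100,-9/10)$, which lies in the multidisc $|\vec z|\le\vec\rho$.
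\end{Exam}

\begin{Que}\label{que}
How may $\sh{FP}$ and $\sh{ret}$ be mixed, and does one elementary argument cover both?
\end{Que}

\subsection{The split SCUB}

We answer question~\ref{que} with a single shape. A \emph{splitting} consists of a set $W\subseteq\PP$, non-empty if $\PP$ is finite, and, for each $\gamma\in\PP$, a partition
\[
 \I(\gamma)=K_\gamma\uplus L_\gamma
 \qquad\text{with}\qquad
 \gamma\in K_\gamma\subseteq W\cup\{\gamma\}\,.
\]
For theorem~\ref{thm_ret} alone, the reader may take $W=\emptyset$ and $K_\gamma=\{\gamma\}$ throughout. The \emph{split shape} is
\[
 \sh{spl}_\gamma:=
 \begin{cases}
  Z(K_\gamma)\,Z(L_\gamma)&\text{if }\gamma\in W\,,\\[2pt]
  \displaystyle\sup_{\eps\in\Is(\gamma)}Z(K_\gamma\sm\{\eps\})\,Z(L_\gamma\sm\{\eps\})&\text{if }\gamma\notin W\,.
 \end{cases}
\]
The \emph{boundary} of a volume is
\[
 \partial\Lambda:=\{\gamma\in\Lambda:\ \gamma\in W\text{ or }\I(\gamma)\not\subseteq\Lambda\}\,.
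\]
Every non-empty volume has a non-empty boundary. For $\Lambda\ne\PP$ this follows from connectedness, and for $\Lambda=\PP$ from $W\neq\emptyset$. As $Z$ is increasing, we have
\begin{equation}\label{local}
 \forall\,\gamma\in\partial\Lambda:\quad Z(K_\gamma\cap\Lambda)\,Z(L_\gamma\cap\Lambda)\le\sh{spl}_\gamma\,.
\end{equation}

\begin{Thm}\label{thm_split}
Fix a splitting and a $\vec\mu$ for which $\sh{spl}$ is finite. Put $\vec\nu:=\vec\mu/\sh{spl}$. Let $\Lambda$ be a volume.
\begin{enumerate}
\item[(a)] If $|\vec z|\le\vec\nu$, then $\Xi_\Lambda(\vec z)\ne0$,
\[
 |\log\Xi_\Lambda(\vec z)|\le\sum_{\gamma\in\Lambda}\log(1+\mu_\gamma)\,,
\]
and $|\varphi^\gamma_\Lambda(\vec z)-1|\le\mu_\gamma/(1+\mu_\gamma)$ for every $\gamma\in\partial\Lambda$.
\item[(b)] If $|\vec z|\le\vec\rho<\vec\nu$, then, for all $\gamma,\xi_1,\dots,\xi_m\in\Lambda$,
\[
 |\varphi^\gamma_\Lambda(\vec z)-1|\le\frac{\rho_\gamma}{\nu_\gamma}
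 \qquad\text{and}\qquad
 |\Phi^{\xi_1,\dots,\xi_m}_\Lambda(\vec z)|\le\prod_{i=1}^m\frac1{\nu_{\xi_i}-\rho_{\xi_i}}\,.
\]
\item[(c)] If $\vec\rho\le\vec\nu$ and $\gamma\in\Lambda'\subseteq\Lambda$, then $0<\varphi^\gamma_\Lambda(-\vec\rho)\le\varphi^\gamma_{\Lambda'}(-\vec\rho)$.
\end{enumerate}
In particular, by (b) and (c), $\sh{spl}$ gives a SCUB.
\end{Thm}

The proof is in section~\ref{sec_ind}. Theorem~\ref{thm_ret} and the next statement are specialisations, given in section~\ref{sec_proof}.

\begin{Cor}[Corrected mixing SCUB]\label{cor_mix}
Let $\PP=G\uplus R$, with $\PP$ infinite or $G\ne\emptyset$. Either one of the following changes turns $\sh{mix}$ into a shape giving a SCUB.
\begin{enumerate}
\item[(i)] At every $\gamma\in G$ with a neighbour in $R$, use $Z(\I(\gamma)\cap G)\,Z(\I(\gamma)\cap R)$.
\item[(ii)] At every $\gamma\in R$ with a neighbour in $G$, use $(1+\mu_\gamma)\,Z(\Is(\gamma))$.
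\end{enumerate}
\end{Cor}

Nothing is changed if $G=\PP$ or $R=\PP$. By \eqref{sub}, change (ii) enlarges the shape at $\gamma$ by a factor of at most $1+\inf_{\eps\in\Is(\gamma)}\mu_\eps$.

\subsection{Informal explanation and discussion}

The fundamental identity asks for the cost of deleting $\I(\gamma)$ from a volume. We delete it in two rounds. The polymers of $K_\gamma$ are on the boundary from the start and cost at most $Z(K_\gamma)$. After that $\gamma$ is gone, so the polymers of $L_\gamma$ are on the boundary and cost at most $Z(L_\gamma)$. Deleting only $\gamma$ in the first round gives $\sh{ret}$. Deleting everything in the first round gives $\sh{FP}$.

This also explains example~\ref{ex}. A returning polymer may disregard a neighbour only because one has already been deleted. A greedy polymer is deleted together with its neighbours and gives them no such guarantee. In~\cite{T}, the mixing SCUB is deduced from a \emph{synthetic SCUB}, whose proof is omitted there. Section~\ref{sec_syn} corrects that statement too.

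Several ingredients come from earlier work. The closest is that of Harvey \& Vondr\'ak~\cite[section 5.7]{HV1}, \cite{HV2}, carried over to polymer systems by Fialho~\cite{F}. They use $Z$ of the deleted set as the comparison function and combine \eqref{fi} with \eqref{sub} as we do. When $K_\gamma=\I(\gamma)$ for all $\gamma$ and the fugacity is negative, proposition~\ref{prop} below follows from their ratio inequality by telescoping. Running an induction only over polymers with a missing neighbour is the device of Shearer~\cite{Sh} and Scott \& Sokal~\cite[corollary 5.7]{SS}. Temmel uses it for the reduced SCUB~\cite[section 3]{T}, and the division of a neighbourhood into two parts comes from his synthetic shape. Taking a weighted maximum over the deleted sets is a finite form of the Kirkwood--Salsburg method~\cite{GK,BFP,JK}.

What we add is the way these fit together: the maximum runs over boundary sets only and pays for the first round, while the induction pays for the second. We do not aim at better numerical bounds. For other improvements of the SCUB of Fern\'andez \& Procacci and related hierarchies of conditions, see~\cite{AZ,JK,KSX}.

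\section{Inductive polymer level proofs}\label{sec_ind}

Section~\ref{sec_key} contains the main argument. Section~\ref{sec_bounds} turns it into uniform bounds.

\subsection{Deleting boundary polymers}\label{sec_key}

\begin{Prop}\label{prop}
In the setting of theorem~\ref{thm_split}, let $|\vec z|\le\vec\nu$ and write $Q(\Lambda):=|\Xi_\Lambda(\vec z)|$. Then every volume $\Lambda$ satisfies $Q(\Lambda)>0$ and
\begin{equation}\label{key}
 \forall\,A\subseteq\partial\Lambda:\quad Q(\Lambda\sm A)\le Z(A)\,Q(\Lambda)\,.
\end{equation}
\end{Prop}

\begin{proof}
We use induction on $|\Lambda|$. The empty volume is trivial. For $\Lambda\ne\emptyset$, let
\[
 M:=\max_{A\subseteq\partial\Lambda}\frac{Q(\Lambda\sm A)}{Z(A)}\,.
\]
As $\partial\Lambda\ne\emptyset$, the induction hypothesis gives $M>0$. Let $A$ be a maximiser of least cardinality. If $A=\emptyset$, then $Q(\Lambda)=M$, and both claims follow.

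Suppose instead that $\gamma\in A$. Put
\[
 K:=K_\gamma\cap\Lambda\,,\qquad L:=L_\gamma\cap\Lambda\,,\qquad B:=(A\sm\I(\gamma))\cup K\,.
\]
Then $\gamma\in B\subseteq\partial\Lambda$, because $\gamma\in K\subseteq W\cup\{\gamma\}$. The polymers of $L$ lie in $\Lambda\sm B$ and their neighbour $\gamma$ does not, so $L\subseteq\partial(\Lambda\sm B)$. Also, $(\Lambda\sm B)\sm L=\Lambda\sm(A\cup\I(\gamma))$. Therefore
\begin{align*}
 |z_\gamma|\,Q\bigl(\Lambda\sm(A\cup\I(\gamma))\bigr)
 &\le|z_\gamma|\,Z(L)\,Q(\Lambda\sm B)&&\text{by induction}\\
 &\le|z_\gamma|\,Z(L)\,Z(B)\,M&&\text{as }B\subseteq\partial\Lambda\\
 &\le|z_\gamma|\,Z(L)\,Z(K)\,Z(A\sm\I(\gamma))\,M&&\text{by \eqref{sub}}\\
 &\le\mu_\gamma\,Z(A\sm\I(\gamma))\,M&&\text{by \eqref{local}}\,.
\end{align*}
The smaller set $A':=A\sm\{\gamma\}$ is not a maximiser. We apply \eqref{fi} first to $\Xi_{\Lambda\sm A'}(\vec z)$ and then to $Z(A)$, and get
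\begin{align*}
 Q(\Lambda\sm A)&\le Q(\Lambda\sm A')+|z_\gamma|\,Q\bigl(\Lambda\sm(A\cup\I(\gamma))\bigr)\\
 &<M\,Z(A')+M\,\mu_\gamma\,Z(A\sm\I(\gamma))=M\,Z(A)\,.
\end{align*}
This contradicts the choice of $A$.
\end{proof}

\subsection{Uniform bounds}\label{sec_bounds}

The remaining steps are standard. The monotonicity in (c) is in~\cite{SS}, and the first bound in (b) is a complex form of~\cite[proposition 1]{T}. We include the proofs.

\begin{proof}[Proof of theorem~\ref{thm_split}]
Let $|\vec z|\le\vec\nu$. By proposition~\ref{prop}, no partition function vanishes at $\vec z$. For $\gamma\in\Lambda$, identity \eqref{fi} reads
\begin{equation}\label{affine}
 \varphi^\gamma_\Lambda(\vec z)=1+z_\gamma t\,,\qquad\text{where}\quad
 t:=\frac{\Xi_{\Lambda\sm\I(\gamma)}(\vec z)}{\Xi_{\Lambda\sm\{\gamma\}}(\vec z)}
\end{equation}
does not depend on $z_\gamma$. As $z_\gamma$ ranges over $|z_\gamma|\le\nu_\gamma$, the ratio fills the closed disc of radius $\nu_\gamma|t|$ around $1$. This disc avoids $0$, so $\nu_\gamma|t|<1$.

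(a) If $\gamma\in\partial\Lambda$, then \eqref{key} with $A=\{\gamma\}$ shows that the disc has distance at least $1/(1+\mu_\gamma)$ from $0$. So its radius is at most $\mu_\gamma/(1+\mu_\gamma)$. Since $|\log(1+u)|\le-\log(1-|u|)$ for $|u|<1$, we get $|\log\varphi^\gamma_\Lambda(\vec z)|\le\log(1+\mu_\gamma)$. Now empty $\Lambda$ by deleting one boundary polymer at a time, and add the logarithms.

(b) The first bound follows from \eqref{affine} and $|t|<1/\nu_\gamma$. So does
\[
 \left|\frac{\Xi_{\Lambda\sm\I(\gamma)}(\vec z)}{\Xi_\Lambda(\vec z)}\right|\le\frac1{\nu_\gamma-\rho_\gamma}\,,
\]
because the quotient equals $t/(1+z_\gamma t)$. This also holds for $\gamma\notin\Lambda$, where the quotient is the $t$ of the volume $\Lambda\cup\{\gamma\}$. Delete $\I(\xi_1),\dots,\I(\xi_m)$ in turn and multiply.

(c) We evaluate everything at $-\vec\rho$. The partition functions equal $1$ at $\vec0$ and have no zero on the segment to $-\vec\rho$, so they are positive. By \eqref{affine}, all one polymer partition ratios lie in $]0,1]$. Enumerate $\Is(\gamma)\cap\Lambda$ as $\xi_1,\dots,\xi_k$ and put $\Lambda_i:=\Lambda\sm\{\gamma,\xi_1,\dots,\xi_{i-1}\}$. Telescoping $t$ gives
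\[
 \varphi^\gamma_\Lambda=1-\rho_\gamma\prod_{i=1}^k\frac1{\varphi^{\xi_i}_{\Lambda_i}}
 \qquad\text{and}\qquad
 \varphi^\gamma_{\Lambda'}=1-\rho_\gamma\prod_{i:\,\xi_i\in\Lambda'}\frac1{\varphi^{\xi_i}_{\Lambda_i\cap\Lambda'}}\,.
\]
By induction on $|\Lambda|$, each factor of the second product is at most the matching factor of the first. The unmatched factors are at least $1$. Hence $\varphi^\gamma_\Lambda\le\varphi^\gamma_{\Lambda'}$.
\end{proof}

\section{Proof of the SCUBs}\label{sec_proof}

Each SCUB is theorem~\ref{thm_split} for a suitable splitting. It suffices to name $W$ and the sets $K_\gamma$.

\subsection{The returning and reduced SCUBs}

\begin{proof}[Proof of theorem~\ref{thm_ret}]
Take $W=\emptyset$ and $K_\gamma=\{\gamma\}$. Then $\sh{spl}=\sh{ret}$. Moreover, $\sh{ret}\le\sh{red}$, because $Z(A)\le\prod_{\xi\in A}(1+\mu_\xi)$.
\end{proof}

\begin{Rem}
We also recover the bound on the escaping pinned series in~\cite[section 4.4]{T}. If $\vec\rho\,\sh{ret}\le\vec\mu$ and $\gamma\in\Lambda$ has a neighbour outside $\Lambda$, then \eqref{affine} and \eqref{key} give
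\[
 \rho_\gamma\,\frac{\partial\log\Xi_\Lambda}{\partial z_\gamma}(-\vec\rho)
 =\frac1{\varphi^\gamma_\Lambda(-\vec\rho)}-1\le\mu_\gamma\,.
\]
For finite $\PP$, take $W=\{o\}$ for any polymer $o$. The returning SCUB then holds with $(1+\mu_o)Z(\Is(o))$ in place of $\sh{ret}_o$.
\end{Rem}

\subsection{The synthetic SCUB}\label{sec_syn}

For each $\gamma$, choose a set $\Out_\gamma\subseteq\Is(\gamma)$. Put $\In_\gamma:=\{\xi:\gamma\in\Out_\xi\}$ and
\begin{align*}
 a_\gamma&:=Z(\Out_\gamma)\,Z(\I(\gamma)\sm\Out_\gamma)\,,\\
 b_\gamma&:=(1+\mu_\gamma)\sup_{\eps\in\In_\gamma}Z(\Out_\gamma\sm\{\eps\})\,Z\bigl(\Is(\gamma)\sm(\Out_\gamma\cup\{\eps\})\bigr)\,.
\end{align*}
With $[\,\cdot\,]$ denoting an indicator, the synthetic shape of~\cite[section 6.3]{T} is
\[
 \max\bigl\{[\Out_\gamma\ne\Is(\gamma)]\,a_\gamma\,,\ [\Out_\gamma\ne\emptyset]\,b_\gamma\bigr\}\,.
\]
Example~\ref{ex} refutes it as well. Take $\Out_\gamma=\emptyset$ for even $\gamma$ and $\Out_\gamma=\Is(\gamma)$ for odd $\gamma$. The shape is then $44$ at even polymers and at most $82$ at odd ones. The correction is to test $\In_\gamma$ in both indicators.

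\begin{Cor}
Suppose that $\PP$ is infinite or that $\In_\gamma\ne\Is(\gamma)$ for some $\gamma$. Then the following shape gives a SCUB:
\[
 \max\bigl\{[\In_\gamma\ne\Is(\gamma)]\,a_\gamma\,,\ [\In_\gamma\ne\emptyset]\,b_\gamma\bigr\}\,.
\]
\end{Cor}

\begin{proof}
Take $W=\{\gamma:\In_\gamma\ne\Is(\gamma)\}$ and $K_\gamma=\I(\gamma)\sm\Out_\gamma$. This is a splitting: if $\xi\in K_\gamma\sm\{\gamma\}$, then $\gamma\in\Is(\xi)\sm\In_\xi$, so $\xi\in W$. For $\gamma\in W$, we have $\sh{spl}_\gamma=a_\gamma$. For $\gamma\notin W$, we have $\In_\gamma=\Is(\gamma)\ne\emptyset$, and separating $\gamma$ from $K_\gamma$ by \eqref{sub} gives $\sh{spl}_\gamma\le b_\gamma$.
\end{proof}

\subsection{The mixing SCUB}

\begin{proof}[Proof of corollary~\ref{cor_mix}]
For $\gamma\in R$, take $K_\gamma=\{\gamma\}$. In case (i), take $W=G$ and, for $\gamma\in G$, $K_\gamma=\I(\gamma)\cap G$. In case (ii), take $W=\bigcup_{\gamma\in G}\I(\gamma)$ and, for $\gamma\in G$, $K_\gamma=\I(\gamma)$. In both cases $\sh{spl}$ is exactly the changed mixing shape.
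\end{proof}

\begin{Rem}
For $G=\PP$, we have $\sh{spl}=\sh{FP}$ and $\partial\Lambda=\Lambda$. Parts (a) and (c) of theorem~\ref{thm_split} then give \eqref{ub} already for $\vec\rho\,\sh{FP}\le\vec\mu$. This is the SCUB of Fern\'andez \& Procacci with its original non-strict inequality.
\end{Rem}

\end{document}
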